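\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\CI}{\mathcal{CI}}
\newcommand{\N}{\mathcal N}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Cut Locus and Multiplicity of Minimizers\\ in the Sub-Riemannian Problem on the Cartan Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are two sub-Riemannian Carnot groups of rank 2 and step 3: the Cartan group, which is free, and its quotient, the Engel group. Ardentov and Sachkov found the cut locus of the Engel group. For the Cartan group, Ardentov and Hakavuori found the cut time. We determine the cut locus of the Cartan group and the number of minimizers for every terminal point.

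The cut locus consists of 5 four-dimensional, 10 three-dimensional, 2 two-dimensional and 2 one-dimensional strata, all given explicitly. A point of a four-dimensional stratum has exactly two minimizers and is conjugate along neither. A point of a three-dimensional stratum has one minimizer and is conjugate along it. At the remaining cut points the minimizers form a circle. In suitable graded coordinates, these are exactly the points with a nonzero component in only one of the three layers.

The closure of the cut locus is obtained by adding the abnormal set. Near the abnormal set the cut locus is not subanalytic, and we prove this for the Engel group as well.
\end{abstract}

\section{Introduction}

The Cartan group $M$ is the simply connected five-dimensional Lie group whose Lie algebra has the nonzero brackets
$$[X_1,X_2]=X_3,\qquad [X_1,X_3]=X_4,\qquad [X_2,X_3]=X_5 .$$
We give it the left-invariant sub-Riemannian structure in which $X_1,X_2$ are orthonormal. Its quotient by a central line is the Engel group. Up to isometry there are no other Carnot groups of rank 2 and step 3.

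For $u,u'\in\C$ write $\bar uu'=\langle u,u'\rangle+i\,u\wedge u'$. We use coordinates $q=(\xi,z,w)\in\C\times\R\times\C$ on $M$ in which the problem reads
\begin{gather*}
\dot\xi=u,\qquad \dot z=\tfrac12\,\xi\wedge u,\qquad \dot w=\tfrac12\langle\xi,u\rangle\xi+izu,\qquad u\in\C,\\
q(0)=q_0=(0,0,0),\qquad q(t_1)=q_1,\qquad \int_0^{t_1}|u|\,dt\to\min .
\end{gather*}
The last two coordinates of \cite{AH,S21} form a complex number $m$ with $\dot m=-\frac i2|\xi|^2u$, and $w=(\frac12|\xi|^2+iz)\xi-2im$. A plane curve $\gamma$ with velocity $u$, running from $\gamma_-$ to $\gamma_+$, gives the terminal point
\begin{equation}\label{int}
\xi=\gamma_+-\gamma_-,\qquad z=\frac12\int(\gamma-\gamma_-)\wedge d\gamma,\qquad w=\int\langle\gamma-\gamma_-,\gamma_+-\gamma\rangle\,d\gamma .
\end{equation}

Ardentov and Sachkov \cite{AS} split the cut locus of the Engel group into 6, 12 and 2 strata of dimensions 3, 2 and 1, whose points have respectively two, one and infinitely many minimizers. We solve the same problem for the Cartan group (Theorem~\ref{th:global}), and so complete its solution in rank 2 and step 3.

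Subsection~\ref{ss:prev} collects the known results that we use, and Subsection~\ref{ss:prelim} states the basic lemmas. Sections~\ref{s:z} and~\ref{s:V} describe the two parts $\Cut_z$ and $\Cut_V$ of the cut locus. Section~\ref{s:global} puts them together. The computations are carried out in Appendices A--C.

\subsection{Previously obtained results}\label{ss:prev}

The following facts can be found in \cite{S03,S06,S21,AH}. Dilations and rotations act by $(\xi,z,w)\mapsto(\lambda\xi,|\lambda|^2z,|\lambda|^2\lambda w)$, $\lambda\in\C\setminus\{0\}$. Maxwell points of the discrete symmetries lie where either $z$ or
$$V=\tfrac12\,w\wedge\xi=\langle\xi,m\rangle-\tfrac12|\xi|^2z$$
vanishes. Minimizers exist and are normal. Abnormal trajectories project to straight lines, are optimal for all time, and fill the surface
$$\mathcal A=\{z=0,\ 6w=|\xi|^2\xi\}.$$

A unit speed geodesic has $u=e^{i\theta(t)}$, where $\ddot\theta=-\alpha\sin(\theta-\beta)$ and $\alpha\ge0$. Its projection $\gamma$ is an Euler elastica. Put
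$$a=\alpha e^{i\beta},\qquad A=\alpha^2,\qquad E=\dot\theta^2/2-\alpha\cos(\theta-\beta).$$
We parametrize an arc of length $2p$ by $t\in[-p,p]$, and denote by $\theta,c,c_1$ the values of $\theta,\dot\theta,\ddot\theta$ at its \emph{midpoint} $t=0$. Then
\begin{equation}\label{fold}
A=(c^2/2-E)^2+c_1^2 ,
\end{equation}
and $(\theta,c,c_1,E,p)$ are global coordinates on the domain $N\cong S^1\times\R^3\times\R_+$ of the exponential mapping $\Exp\colon N\to M$. The endpoint of an arc is \emph{conjugate} if the arc is a critical point of $\Exp$. The cut time $t_{\rm cut}$ is the length of the longest minimizing initial arc of a geodesic. The cut locus $\Cut$ is the set of endpoints of these longest arcs.

If $|E|=\alpha$, then $t_{\rm cut}=\infty$. The other geodesics form two families, which we normalize by a dilation whenever convenient:
\begin{align*}
C_1&=\{|E|<\alpha\}: &&\alpha=1,\quad E=2k^2-1,&& k\in(0,1),\\
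C_{26}&=\{E>\alpha\}: &&\alpha=\kappa,\quad 2E=1+\kappa^2,&&\kappa\in[0,1).
\end{align*}
The first consists of inflectional elasticae. The second, $C_2\cup C_6$ in the usual notation, consists of noninflectional elasticae and circles. The Jacobi functions and the complete integral $K$ have modulus $k$ on $C_1$ and $\kappa$ on $C_{26}$. We write $k'=\sqrt{1-k^2}$ and $\mathsf E(p)=\int_0^p\dn^2$. The root of $2\mathsf E(K)=K$ is $k_0\approx0.909$.

To state the cut time, let $\rho(p)$ solve
\begin{equation}\label{rho}
\rho''=-2E\rho+2A\rho^3,\quad \rho(0)=0,\quad\rho'(0)=1,\qquad\text{so that}\quad \rho'^2=1-2E\rho^2+A\rho^4 .
\end{equation}
Let $h$ and $j$ be the meromorphic primitives of $\rho^2$ and $\rho^4$ that vanish at $p=0$. Put
\begin{equation}\label{RBphi}
R=h/\rho,\qquad B=\rho^2+Ah^2-2R\rho',\qquad \phi=j-h\rho^2+hR\rho'-\tfrac13Ah^3 .
\end{equation}
Equation \eqref{rho} gives $(\rho'/\rho)'=A\rho^2-\rho^{-2}$ and
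\begin{equation}\label{der}
B'=2R/\rho,\qquad \phi'=-R^2,\qquad 3Aj=\rho\rho'+4Eh-p .
\end{equation}

On $C_1$ we have $\rho=\sn p\dn p/\cn p$, $\rho'>0$ and $h=\rho+p-2\mathsf E(p)$. The function $h$ is positive on $(0,K)$ and increases from $-\infty$ to $+\infty$ on $(K,3K)$. Its zero there is denoted by $p_z$. The difference $p_z-2K$ has the sign of $k_0-k$. On $C_{26}$ we have $\rho=\sn p$ and $h>0$, and we put $p_z=\infty$.

In both families, unless $k=k_0$, the poles of $R$ in $(0,4K]$ are $2K$ and $4K$. Thus $\phi$ is negative on $(0,2K)$ and decreases from $+\infty$ to $-\infty$ on $(2K,4K)$. Its zero there is denoted by $p_V$. For $k=k_0$ we put $p_V=2K$.

\begin{teo}[Ardentov and Hakavuori \cite{AH}]\label{th:AH}
On $C_1\cup C_{26}$ the cut time equals $2\min(p_z,p_V)$.
\end{teo}

In \cite{AH,S21} these times are given by the first positive roots of functions $f_z$, $f_V$, $f_V^0$. In the notation of \cite[Sec.~1.2]{S21}, on $C_1$ we have $f_z=h\cn p$ and $f_V=4\phi\sn p\dn p$. On $C_2$, with modulus $k$ and the normalization $\alpha=k^2$, $E=2-k^2$, we have $f_V=4k^8\phi\sn p\cn p$. For the unit circle, $16f_V^0(p/2)=\phi\sin p$.

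Theorem~\ref{th:AH} is the only result on optimality of elasticae that we need. It shows that $\Cut\subset\{zV=0\}$. It does not say which points of this set are cut points, or how many minimizers they have.

Two other works are close to ours. Sachkov \cite{S21} characterized the geodesics whose first conjugate time equals the time in Theorem~\ref{th:AH}. Our argument recovers this characterization while locating the corresponding points in $M$. In \cite{S22} he described the intersection of the sphere with the three-dimensional invariant manifold of the main symmetries.

\subsection{Preliminary results on the cut locus}\label{ss:prelim}

The first lemma is standard, cf.\ \cite[Lemma~1]{AS}.

\begin{lem}\label{l:mult}
A point outside $\Cut$ has exactly one minimizer. Every minimizer to a point of $\Cut$ ends at its cut time.
\end{lem}
\begin{proof}
Suppose that two distinct minimizers end at the same point and that one of them has a minimizing extension. Attaching the extension to the other gives a minimizer that is not analytic, which is impossible. So both end at their cut times, and both assertions follow.
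\end{proof}

We therefore have to find the image and the fibres of $\Exp$ on the sets
$$N_z=\{p=p_z\le p_V\},\qquad N_V=\{p=p_V<p_z\}.$$
Put $\Cut_z=\Exp(N_z)$ and $\Cut_V=\Exp(N_V)$. The next two lemmas are proved in Appendices A and B.

\begin{lem}\label{l:end}
Define $\psi(p)$ and $\delta(p)$ by $\theta(\pm p)=\psi\pm\delta$. Wherever the terms are finite, the endpoint of the arc satisfies
\begin{gather}
\xi=2(\rho e^{i\psi}-ha),\qquad \tfrac14|\xi|^2+iz=B+2Re^{i\delta},\qquad w=2R\cos\delta\;\xi+4\phi a,\label{end}\\
z=2h\delta',\qquad V=-4\phi\psi',\qquad \rho'=\cos\delta+\alpha\rho^2\cos(\psi-\beta).\label{zV}
\end{gather}
Moreover,
\begin{align}
&\tan\frac{\psi-\beta}2=\cn p\,\tan\frac{\theta-\beta}2,\qquad \tan\frac\delta2=\frac{c\sn p}{2\dn p}&&\text{on }C_1,\label{tan1}\\
&\tan\frac\delta2=\frac{c\sn p}{\cn p+\dn p}&&\text{on }C_{26}.\label{tan2}
\end{align}
\end{lem}

The formula for $\xi$ is a form of the constant chord property, or bicycle correspondence, of such curves; see Wegner \cite{W} and Bor, Levi, Perline and Tabachnikov \cite{BLPT}.

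When an arc of fixed length slides along its elastica, the quantities $\theta,c,\psi,\delta$ change with velocities $c,c_1,\delta',\psi'$. Hence
\begin{equation}\label{slide}
\delta'=c\,\frac{\partial\psi}{\partial\theta}\quad\text{on }C_1,\qquad \psi'=c_1\frac{\partial\delta}{\partial c}\quad\text{on }C_1\cup C_{26},
\end{equation}
where the partial derivatives are computed from \eqref{tan1} and \eqref{tan2}.

\begin{lem}\label{l:jac}
Consider $R,B,\phi$ as functions of $(p,E,A)$.
\begin{itemize}
\item[$1)$] The functions $B$ and $\alpha\phi$ are local coordinates on the surface $\{p=p_z\}$ at each point with $k\ne k_0$.
\item[$2)$] The functions $R$ and $B$ are local coordinates on the surface $\{\phi=0\}$ at each point with $p=p_V<p_z$, including the points with $A=0$.
\end{itemize}
\end{lem}

\section{Structure of $\Cut_z$}\label{s:z}

Let $p=p_z$ and $k\ne k_0$. Then $h=R=0$, $\rho\neq0$, and \eqref{end} becomes
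\begin{equation}\label{endz}
\xi=2\rho e^{i\psi},\qquad z=0,\qquad w=4\phi a .
\end{equation}
On $\{z=0,\ \xi\ne0\}$ we use the coordinates $\xi$ and
$$W=\frac{6w}{|\xi|^2\xi}.$$
The function $W$ is invariant under dilations and rotations, and $W=1$ is the equation of $\mathcal A$. By \eqref{endz} and \eqref{der},
\begin{equation}\label{W}
W=\ell(k)\,e^{-i(\psi-\beta)},\qquad \ell(k)=\frac{3\alpha\phi}{\rho^3}=\left.\frac{\rho\rho'-p}{\rho^3}\right|_{p=p_z,\ \alpha=1}.
\end{equation}
The following lemma is proved in Appendix C.

\begin{lem}\label{l:ell}
The function $\ell$ is a decreasing diffeomorphism of $(0,k_0)$ onto $(-\infty,1)$ and of $(k_0,1)$ onto $(1,+\infty)$.
\end{lem}

Let $k_1$ be the zero of $\ell$. For $k<k_0$ we have $p_z\in(2K,3K)$ and $\rho(p_z)>0$, so $p_V-p_z$ has the sign of $\ell$. Thus $k_1$ is the modulus $\approx0.802$ of \cite{S06,AH}, and $N_z$ corresponds to $k\in(0,k_1]\cup[k_0,1)$.

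Put $T_1=(0,k_1)$, $T_2=(k_0,1)$ and
$$\Theta(k)=2\arctan\frac{k\,|\cn p_z|}{k'}\in(0,\pi).$$
For $n=1,2$ define the following subsets of $\{z=0,\ \xi\neq0\}$:
\begin{align*}
\I_{zn}&=\{|W|=\ell(k),\ |\arg W|<\Theta(k),\ k\in T_n\}\cong S^1\times\R^3,\\
\CI_{zn}^\pm&=\{|W|=\ell(k),\ \arg W=\pm\Theta(k),\ k\in T_n\}\cong S^1\times\R^2 .
\end{align*}

\begin{lem}\label{l:z}
The exponential mapping sends $N_z\cap\{k\in T_n,\ c\ne0\}$ two-to-one onto $\I_{zn}$, and these points are regular for $\Exp$. It sends $N_z\cap\{k\in T_n,\ c=0\}$ bijectively onto $\CI_{zn}^+\sqcup\CI_{zn}^-$, and these points are critical.
\end{lem}
\begin{proof}
The hypersurface $N_z\cap\{k\in T_n\}$ is parametrized by $k,\alpha,\beta$ and the phase of the midpoint on a closed orbit of the pendulum. Along this orbit $\theta-\beta$ takes each interior value of $[-2\arcsin k,2\arcsin k]$ twice and each end value once. Its derivative $c$ vanishes only at the end values.

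The endpoint determines the parameters one after another. By Lemma~\ref{l:ell}, $|W|$ determines $k$. Then $|\xi|$ determines $\alpha$. Since $\cn p_z\ne0$, formulas \eqref{tan1} and \eqref{W} show that $\arg W\in[-\Theta,\Theta]$ determines $\theta-\beta$. Finally, $\arg\xi$ determines $\beta$. Each of these correspondences is bijective with nonzero derivative. This gives the images and the multiplicities, and shows that $\Exp|_{N_z}$ has rank 4 exactly when $c\ne0$.

The image lies in $\{z=0\}$. By \eqref{zV} and \eqref{slide}, $\partial z/\partial p=2\rho^2\delta'\ne0$ for $c\ne0$. At such points $\Exp$ has rank 5.
\end{proof}

The two remaining moduli give punctured planes:
$$\E_\xi=\{z=w=0,\ \xi\ne0\},\qquad \E_w=\{\xi=z=0,\ w\ne0\}.$$

\begin{lem}\label{l:planes}
The exponential mapping sends $N_z\cap\{k=k_1\}$ onto $\E_\xi$ and $N_z\cap\{k=k_0\}$ onto $\E_w$. Every fibre is a circle, parametrized by the phase of the midpoint.
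\end{lem}
\begin{proof}
For $k=k_1$ we have $\phi=0$, so the endpoint is $(2\rho e^{i\psi},0,0)$. Here $|\xi|$ determines $\alpha$, and for each phase exactly one $\beta$ gives the prescribed $\arg\xi$.

For $k=k_0$, at $p=2K$ the function $\rho$ has a simple zero and $h$ has a triple zero. So $R=0$ and, for $\alpha=1$, $\phi=j=-2K/3$. By \eqref{end} the endpoint is $(0,0,-\frac83K\alpha^{-3/2}e^{i\beta})$. It determines $\alpha$ and $\beta$ and does not depend on the phase.
\end{proof}

\begin{teo}\label{th:z}
There is a stratification
$$\Cut_z=\bigsqcup_{n=1,2}\big(\I_{zn}\sqcup\CI_{zn}^+\sqcup\CI_{zn}^-\big)\sqcup\E_\xi\sqcup\E_w .$$
\end{teo}
\begin{proof}
Apply Lemmas~\ref{l:z} and~\ref{l:planes}. The pieces are disjoint, since $0<\ell<1$ on $T_1$ and $\ell>1$ on $T_2$.
\end{proof}

\section{Structure of $\Cut_V$}\label{s:V}

On the manifold $M_V=\{V=0,\ \xi\ne0,\ (z,w)\ne0\}$ the ratio $y=w/\xi$ is real. Define $r>0$, $\vartheta\in(-\pi,\pi]$ and $b$ by
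$$y+iz=-re^{i\vartheta},\qquad b=\frac{|\xi|^2/4-y}{r}.$$
Then $|\xi|^2=4r(b-\cos\vartheta)$, and $(\arg\xi,r,b,\vartheta)$ are coordinates on $M_V$. The last two are invariant under dilations and rotations.

The set $N_V$ has a part in $C_1$, where $k_1<k<k_0$ and $\rho>0>h$, and a part in $C_{26}$, where $\rho<0<h$. So $R<0$ on $N_V$. By \eqref{end}, on $N_V$ we have
\begin{equation}\label{endV}
w=2R\cos\delta\;\xi,\qquad z=2R\sin\delta,\qquad |\xi|^2=4(B+2R\cos\delta).
\end{equation}
If $\xi\ne0$, the endpoint therefore lies in $M_V$ and has the coordinates
\begin{equation}\label{rb}
r=-2R,\qquad b=-\frac B{2R},\qquad \vartheta\equiv\delta\pmod{2\pi}.
\end{equation}
Denote the value of $-B/(2R)$ at $p=p_V$ by $b_1(k)$ on $C_1$ and by $b_2(\kappa^2)$ on $C_{26}$. The following lemma is proved in Appendix C.

\begin{lem}\label{l:b}
The function $b_1$ is a decreasing diffeomorphism of $(k_1,k_0)$ onto $(1,+\infty)$. The function $b_2$ is an increasing diffeomorphism of $[0,1)$ onto $[b_0,\frac12)$, where $0<b_0<\frac1{2\pi}$. As $\kappa\to1$, at $p=p_V$ we have $\rho\to0$, $\rho'\to-1$ and $R\to-\infty$.
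\end{lem}

\begin{lem}\label{l:V}
Let $\nu\in N_V$ have an endpoint $q$ with $\xi\ne0$. If $c_1\ne0$, then $q$ has exactly two preimages in $N_V$, and both are regular for $\Exp$. If $c_1=0$, then $\nu$ is the only preimage in $N_V$, and it is critical.
\end{lem}
\begin{proof}
By Lemma~\ref{l:b}, $b$ determines the family and the modulus. Then $r$ determines the scale, so $E$ and $A$ are known. In \eqref{tan1} and \eqref{tan2} the coefficient of $c$ is finite and nonzero at $p_V$, so $\vartheta$ determines $c$. Equation \eqref{fold} determines $c_1$ up to sign. For each sign, exactly one $\theta$ gives the prescribed $\arg\xi$. This counts the preimages.

The hypersurface $N_V$ has coordinates $(\theta,c,c_1,E)$. The restriction of $\Exp$ to it is the composition of the fold
$$(\theta,c,c_1,E)\mapsto(\arg\xi,c,A,E),$$
where $\arg\xi-\theta$ does not depend on $\theta$, with the mapping $(c,A,E)\mapsto(\vartheta,r,b)$. The latter is a local diffeomorphism by Lemma~\ref{l:jac} and \eqref{rb}. So $\Exp|_{N_V}$ has rank 4 exactly when $c_1\ne0$. In that case $\partial V/\partial p=4R^2\psi'\ne0$ by \eqref{zV} and \eqref{slide}, and $\Exp$ has rank 5.
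\end{proof}

It remains to find the range of $\vartheta$ and the arcs with $\xi=0$.

\subsection{Subcase $C_1$}

By \eqref{fold}, $c$ ranges over $[-2k,2k]$, and $c_1=0$ exactly at the ends. Since $b_1>1$, formula \eqref{endV} gives $\xi\ne0$. By \eqref{tan1}, $\vartheta$ ranges over $[-D_1,D_1]$, where
$$D_1(k)=2\arcsin\big(k\,|\sn p_V|\big)\in(0,\pi).$$
So the arcs with $c_1\ne0$ and those with $c_1=0$ fill, respectively, the following subsets of $M_V$:
\begin{align*}
\I_V&=\{b=b_1(k),\ |\vartheta|<D_1(k),\ k_1<k<k_0\}\cong S^1\times\R^3,\\
\CI_V^\pm&=\{b=b_1(k),\ \vartheta=\pm D_1(k),\ k_1<k<k_0\}\cong S^1\times\R^2 .
\end{align*}

\subsection{Subcase $C_{26}$}

Now $|c|$ ranges over $[1-\kappa,1+\kappa]$, and again $c_1=0$ exactly at the ends. The Jacobi functions and $p_V$ are analytic in $\kappa^2$, so
$$D_2(\kappa)=2\arctan\frac{(1+\kappa)\,|\sn p_V|}{\cn p_V+\dn p_V}\in(0,\pi)$$
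is analytic for $-1<\kappa<1$. By \eqref{tan2} and \eqref{endV}, $z$ is nonzero and has the sign of $c$, and $\delta$, reduced to $(-\pi,\pi)$, has absolute value ranging over $[D_2(-\kappa),D_2(\kappa)]$. Put
$$\E_z^\pm=\{\xi=w=0,\ \pm z>0\}.$$

\begin{lem}\label{l:axis}
There is a unique $\kappa_*\in(0,1)$ such that an arc in $N_V$ is closed if and only if $\kappa=\kappa_*$ and $|c|=1-\kappa_*$. The endpoints of these arcs fill $\E_z^+\sqcup\E_z^-$. The minimizers to each such point are the rotations of one closed arc.
\end{lem}
\begin{proof}
By \eqref{endV} and \eqref{tan2}, $|\xi|^2$ increases strictly with $|c|$. So $\xi=0$ requires $|c|=1-\kappa$, that is, $\theta=\beta+\pi$. Then $\psi\equiv\beta+\pi$ and $\xi=-2\rho(1+\kappa R)e^{i\beta}$. The function $1+\kappa R(p_V)$ is analytic on $[0,1)$, equals 1 at $\kappa=0$, and tends to $-\infty$ as $\kappa\to1$. Thus it has finitely many zeros, and at least one. By \eqref{endV}, $\xi=0$ implies $w=0$.

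By Lemma~\ref{l:mult}, the minimizers to $q=(0,1,0)$ form disjoint rotation orbits $\Gamma_1,\dots,\Gamma_s$, one for each zero. We show that $s=1$. Parametrize all minimizers by $[0,1]$ with constant speed, and choose disjoint neighbourhoods of the orbits in the uniform topology. For $0<\varepsilon<1$ let
$$U_\varepsilon=\{V>0,\ |\xi|^2+|w|^2<\varepsilon,\ |z-1|<\varepsilon\}.$$
This set is connected, because $\{w\wedge\xi>0\}\cong GL_2^+(\R)$ is a connected cone. It does not meet $\Cut$, so each of its points has one minimizer. By the Arzel\`a--Ascoli theorem, this minimizer depends continuously on the point, and for small $\varepsilon$ it lies in one of the chosen neighbourhoods. By connectedness, the neighbourhood is the same for all points of $U_\varepsilon$.

On the other hand, take an arc in any of the orbits. Change $c_1$ from 0 to a small nonzero value, and take $p$ slightly less than the new $p_V$. The new arc is a minimizer by Theorem~\ref{th:AH}. Since $\psi''(0)=c_1\ne0$, we can choose $p$ so that $V=-4\phi\psi'\ne0$. Replacing $c_1$ by $-c_1$ changes the sign of $\psi'$, so we can also arrange $V>0$. Thus every orbit is approached by minimizers ending in $U_\varepsilon$, and $s=1$. The other points of $\E_z^\pm$ are obtained by dilations and by changing the sign of $c$.
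\end{proof}

The arcs that are not closed fill the following subsets of $M_V\cap\{\pm z>0\}$, the first for $c_1\ne0$ and the other two for $c_1=0$:
\begin{align*}
\N^\pm&=\{b=b_2(\kappa^2),\ D_2(-\kappa)<|\vartheta|<D_2(\kappa),\ 0<\kappa<1\}\cong S^1\times\R^3,\\
\CN_1^\pm&=\{b=b_2(\kappa^2),\ |\vartheta|=D_2(\kappa),\ -1<\kappa<-\kappa_*\}\cong S^1\times\R^2,\\
\CN_2^\pm&=\{b=b_2(\kappa^2),\ |\vartheta|=D_2(\kappa),\ -\kappa_*<\kappa<1\}\cong S^1\times\R^2 .
\end{align*}
The curve $\kappa\mapsto(b_2(\kappa^2),D_2(\kappa))$ is regular and embedded. This follows from Lemma~\ref{l:b}, from $dD_2/d\kappa>0$ at $\kappa=0$, and from $D_2(-\kappa)<D_2(\kappa)$ for $\kappa>0$. In particular, $\CN_2^\pm$ is smooth at the endpoints of circular arcs. We have proved the following.

\begin{teo}\label{th:V}
There is a stratification
$$\Cut_V=\I_V\sqcup\bigsqcup_{\pm}\big(\CI_V^\pm\sqcup\N^\pm\sqcup\CN_1^\pm\sqcup\CN_2^\pm\sqcup\E_z^\pm\big).$$
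\end{teo}

\section{Global stratification of the cut locus}\label{s:global}

\begin{teo}\label{th:global}
The cut locus of the Cartan group is the disjoint union of the following $19$ connected analytic submanifolds, each invariant under dilations and rotations.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Strata & Dimension & Minimizers & Conjugate\\ \hline
$\I_{z1},\ \I_{z2},\ \I_V,\ \N^\pm$ & $4$ & exactly two & along neither\\ \hline
$\CI_{z1}^\pm,\ \CI_{z2}^\pm,\ \CI_V^\pm,\ \CN_1^\pm,\ \CN_2^\pm$ & $3$ & exactly one & yes\\ \hline
$\E_\xi,\ \E_w$ & $2$ & a circle & along all\\ \hline
$\E_z^\pm$ & $1$ & a circle & along all\\ \hline
\end{tabular}
\end{center}
Every other point of $M$ has exactly one minimizer.
\end{teo}
\begin{proof}
The set $\Cut_V$ meets $\{z=0\}$ only in $\I_V\cap\{\vartheta=0\}$, where $\xi\neq0$ and $W<0$. Since $\Theta<\pi$, no point of $\Cut_z$ has $W<0$. So $\Cut=\Cut_z\sqcup\Cut_V$, and Theorems~\ref{th:z} and~\ref{th:V} give the strata. By Lemma~\ref{l:mult}, the minimizers are the preimages counted in Lemmas~\ref{l:z}, \ref{l:planes}, \ref{l:V} and~\ref{l:axis}. Lemmas~\ref{l:z} and~\ref{l:V} also give the last column in the first two rows. In the other rows $\Exp$ is constant on a smooth circle, and hence is critical along it.
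\end{proof}

\begin{cor}
A point $(\xi,z,w)$ has more than two minimizers if and only if exactly one of $\xi,z,w$ is nonzero.
\end{cor}

The circles of minimizers over $\E_z^\pm$ come from rotations. Those over $\E_w$ are the figure-of-eight families already present in the Engel group. Those over $\E_\xi$ have no counterpart there. They consist of arcs of one length sliding along the elastica of modulus $k_1$, each rotated so as to have the given chord.

\begin{teo}\label{th:cl}
$\cl(\Cut)=\Cut\sqcup\,\mathcal A$.
\end{teo}
\begin{proof}
Straight lines have infinite cut time, so $\mathcal A\cap\Cut=\emptyset$ by Lemma~\ref{l:mult}. Lemma~\ref{l:ell} gives $\mathcal A\subset\cl(\I_{z1})$.

Let a sequence of cut points converge to $q\ne q_0$. Passing to a subsequence, we may assume that their minimizers belong to one family and that the moduli converge. The normalized cut time is continuous in $\kappa\in[0,1)$ and in $k\in(0,1)$; at $k_0$ this follows from the inequalities $2K<p_V<p_z$ on $(k_1,k_0)$. If the limit modulus lies in these intervals, a subsequence of the minimizers therefore converges to an arc ending at its cut time, and $q\in\Cut$.

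If $k\to0$ or $k\to1$, then $z=0$ and $\ell\to1$. Also $\Theta\to0$, which is clear for $k\to0$ and follows from \eqref{Theta} for $k\to1$. Hence $W\to1$ and $q\in\mathcal A$. If $\kappa\to1$, then $b\to\frac12$ and $\cos\delta\to-1$ by Lemma~\ref{l:b} and \eqref{zV}. Hence
$$\frac{y+iz}{|\xi|^2}=-\frac{e^{i\delta}}{4(b-\cos\delta)}\to\frac16 ,$$
and again $q\in\mathcal A$.
\end{proof}

The strata are analytic, but their approach to $\mathcal A$ involves a flat term. The use of such a term to disprove subanalyticity comes from the study of the Martinet sphere \cite{ABCK}; for the Engel sphere see \cite{SP}. The following lemma is proved in Appendix C.

\begin{lem}\label{l:flat}
As $k\to1$, we have $\ell-1-2\sin^3(\Theta/2)=o\big((\ell-1)^n\big)$ for every $n$.
\end{lem}

\begin{teo}\label{th:sub}
In both the Cartan group and the Engel group, the cut locus fails to be subanalytic at every point of every abnormal trajectory from the identity.
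\end{teo}
\begin{proof}
By symmetry, and since subanalyticity at a point is an open condition, it suffices to treat one abnormal point other than the identity in each group.

In the Cartan group take the point $W=1$ of the plane $\{\xi=1,\ z=0\}$. In the domain $\{|W|>1,\ \im W>0\}$ of this plane, the boundary of the cut locus is the curve $W=\ell(k)e^{i\Theta(k)}$, $k\in T_2$. If $\Cut$ were subanalytic at $W=1$, then $\ell-1-2\sin^3(\Theta/2)$ would have a convergent Puiseux expansion in $\ell-1$. By Lemma~\ref{l:flat} it would vanish for $k$ near 1, and by analyticity on all of $T_2$. This is impossible, because $\ell$ is unbounded on $T_2$.

The Engel group has coordinates $(\xi,z,\im w)$, and its geodesics are the projections of those with $a\in i\R$. By \cite[Secs.~3, 4]{AS}, its cut points in $\{z=0,\ \re\xi\ne0\}$ are exactly the endpoints in this set of the arcs with $k>k_0$ and $p=p_z$. For such arcs, \eqref{endz} shows that $a\in i\R$ is equivalent to $w\in i\R$. On the surface $\{|\xi|=1,\ z=0\}$, near the abnormal point $(i,0,\frac16)$, use the coordinate $W=6i\,(\im w)/\xi$. In the domain $\{|W|>1,\ \im W>0\}$ the Engel cut locus is then bounded by the same curve, and the same argument applies.
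\end{proof}

\section{Conclusion}

Together with \cite{AS}, Theorem~\ref{th:global} gives the cut locus and the number of minimizers at every point for all sub-Riemannian Carnot groups of rank 2 and step 3. It also gives the optimal synthesis on the cut locus of the Cartan group. On the strata of dimensions 3 and 4 one inverts a single monotone function, $\ell$, $b_1$ or $b_2$, to find the modulus. The other parameters then follow from \eqref{fold}, \eqref{end}, \eqref{tan1} and \eqref{tan2}. We have not studied how these strata change when the nilpotent structure is perturbed to a general structure with growth vector $(2,3,5)$.

\section*{APPENDIX A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{l:end}]
By rotation, continuity and analytic continuation in $p$, we may assume that $\beta=0$, $c\ne0$ and $p$ is small. We have $\dot\theta(\pm p)=\delta'\pm\psi'$. The pendulum equation and the energy integral at $t=\pm p$ give
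$$\delta''=-\alpha\cos\psi\sin\delta,\qquad \psi'\delta'=-\alpha\sin\psi\sin\delta,\qquad \psi'^2+\delta'^2-2\alpha\cos\psi\cos\delta=2E .$$
For the moment define $\rho=\sin\delta/\delta'$. The first two equations yield
\begin{equation}\label{back}
\delta'=\frac{\sin\delta}{\rho},\qquad \psi'=-\alpha\rho\sin\psi,\qquad \rho'=\cos\delta+\alpha\rho^2\cos\psi .
\end{equation}
Multiplying the third by $\rho^2$ and adding $\rho'^2$, we get $2E\rho^2+\rho'^2=1+A\rho^4$. Since $\rho(0)=0$ and $\rho'(0)=1$, this is the function \eqref{rho}. Integrating the first two equations of \eqref{back}, with $\psi(0)=\theta$ and $\delta\sim cp$, gives \eqref{tan1} and \eqref{tan2}.

Let $o=(\gamma_++\gamma_-)/2$. Then $\xi'=2e^{i\psi}\cos\delta$ and $o'=ie^{i\psi}\sin\delta$. Integration by parts shows that $\int\langle\gamma-o,\eta\rangle\,d\gamma=iz\eta$ for each $\eta\in\C$. Differentiating \eqref{int} therefore gives
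$$z'=\xi\wedge o',\qquad w'=2izo'+\tfrac12\langle\xi,\xi'\rangle\xi .$$

By \eqref{back}, $(\rho e^{i\psi})'=e^{i\psi}\cos\delta+\alpha\rho^2$. This proves the formula for $\xi$.

Put $\sigma=\langle\xi,e^{i\psi}\rangle=2(\rho-\alpha h\cos\psi)$. Then $2R'=\sigma-2R\cos\delta/\rho$, and so
$$(2Re^{i\delta})'=\sigma e^{i\delta}-2R/\rho=\big(\tfrac14|\xi|^2+iz\big)'-B'.$$
This proves the second formula in \eqref{end}. Its real part, together with the formula for $\xi$, gives
$$(2R\cos\delta\;\xi)'=\sigma\cos\delta\;\xi-4R\sin^2\delta\;e^{i\psi}+4\alpha R^2=w'-4\alpha\phi',$$
which proves the third. Finally, $z=2R\sin\delta=2h\delta'$ and $V=2\phi\,a\wedge\xi=4\alpha\phi\rho\sin\psi=-4\phi\psi'$.
\end{proof}

\section*{APPENDIX B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we prove Lemma~\ref{l:jac}. We factor the Jacobian, and then treat the factors by a Darboux transformation and Sturm comparison. All functions below are meromorphic, so it is enough to check identities for small $p$.

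Put $v=1/\rho$ and $L=Ah-\rho'/\rho$. From \eqref{rho}--\eqref{der},
\begin{equation}\label{sys}
\begin{gathered}
v'=Lv-AR,\qquad R'=Bv-LR,\qquad L'=v^2,\qquad B'=2vR,\\
vR'-v'R=Bv^2-2LvR+AR^2=1 .
\end{gathered}
\end{equation}

\begin{lem}\label{l:leg}
In the space of the variables $(p,E,A)$,
\begin{equation}\label{leg}
dp=v\,dR-\tfrac12L\,dB-A\,d\phi-\tfrac12\phi\,dA .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{sys}, the coefficient of $dp$ on the right is $vR'-LvR+AR^2=1$. Now take the differentials with respect to $(E,A)$ only. The right side tends to 0 as $p\to0$. By \eqref{sys} and $\phi'=-R^2$, its derivative in $p$ is $\frac12\,d(Bv^2-2LvR+AR^2)=0$.
\end{proof}

Let $\mu_1,\mu_2$ be the roots of $\mu^2-2E\mu+A=0$. They are nonreal on $C_1$, and $\mu_1>\mu_2\ge0$ on $C_{26}$. For $n=1,2$ put
$$e_n=\sqrt{v^2-\mu_n}\sim\frac1p,\qquad u_n=e_n\int_0^pe_n^{-2},\qquad J_n=\int_0^pRu_n .$$
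Up to scaling, $v,e_1,e_2$ are the Jacobi functions ns, cs, ds. They satisfy $v'=-e_1e_2$, $e_1'=-ve_2$, $e_2'=-ve_1$. Hence $v$ and $R=v\int_0^pv^{-2}$ solve $f''=(2v^2-2E)f$, while $e_n$ and $u_n$ solve $f''=(2v^2-2E+\mu_n)f$. It follows that
\begin{equation}\label{wr}
Ru_n'-R'u_n=\mu_nJ_n .
\end{equation}
The poles of $e_n^{-2}$ have no residues, so $u_n$ is meromorphic. So is $J_n$, by \eqref{wr} if $\mu_n\ne0$, and because $J_n=-\phi$ if $\mu_n=0$.

\begin{lem}\label{l:fact}
$\dfrac{\partial(R,B)}{\partial(E,A)}=J_1J_2$.
\end{lem}
\begin{proof}
Write $\partial_1=\partial/\partial\mu_1$ at fixed $p$ and $\mu_2$. Differentiating $p=\int_v^\infty dv/(e_1e_2)$ gives $\partial_1v=\frac12e_2u_1$. Differentiating $vR'-v'R=1$ and using \eqref{wr}, we see that $X=\partial_1R$ solves
$$vX'-v'X=R(\partial_1v)'-R'\partial_1v=\tfrac12(\mu_1e_2J_1-ve_1Ru_1).$$
The function $-\frac12e_1J_1$ solves the same equation, because $ve_1'-v'e_1=-\mu_1e_2$. The two solutions differ by a multiple of $v$ and both vanish at $p=0$. Hence $\partial_1R=-\frac12e_1J_1$. Next,
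$$\partial_1B'=2\,\partial_1(vR)=e_2Ru_1-ve_1J_1=(e_2J_1)',$$
so $\partial_1B=e_2J_1$. The same formulas hold with the indices exchanged. Thus
$$\frac{\partial(R,B)}{\partial(\mu_1,\mu_2)}=\tfrac12(e_2^2-e_1^2)J_1J_2=\tfrac12(\mu_1-\mu_2)J_1J_2 .$$
It remains to divide by $\partial(E,A)/\partial(\mu_1,\mu_2)=\frac12(\mu_1-\mu_2)$.
\end{proof}

Lemmas~\ref{l:leg} and~\ref{l:fact} give
\begin{equation}\label{three}
\big(A\,d\phi+\tfrac12\phi\,dA\big)\wedge dR\wedge dB=-J_1J_2\;dp\wedge dE\wedge dA .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:jac}]
1) The surface is given by $R=0$, and $R'=\rho\ne0$ on it. By \eqref{wr},
$$\mu_nJ_n=-\rho\,e_n\int_0^p\frac{dp}{v^2-\mu_n}.$$
Since $v$ is real and $\mu_n$ is not, $e_n\ne0$ and the imaginary part of the integrand has constant sign. So $J_n\ne0$. The first factor in \eqref{three} is $\alpha\,d(\alpha\phi)$, and hence $d(\alpha\phi)\wedge dR\wedge dB\ne0$.

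2) Since $p_V<p_z$, the function $R$ has no zeros in $(0,p_V]$. In particular $\phi'\ne0$ at $p_V$, and the surface is smooth. Put
$$g_n=J_n/R\quad(n=1,2),\qquad g_0=-\phi/R,\qquad \mu_0=0 .$$
Each of these functions is asymptotic to $p^3/15$ as $p\to0$. Differentiating twice and using \eqref{wr}, we obtain
$$g_n''=(U+\mu_n)g_n\quad(n=0,1,2),\qquad U=R\,(1/R)''=2(R'/R)^2-2v^2+2E .$$
The only possible singularity of the real function $U$ in $(0,p_V]$ is at $p=2K$. With $t=p-2K$ we have $v^2=t^{-2}+O(1)$. Since $h(2K)\neq0$, also $R'/R=v'/v+\rho^2/h=-1/t+O(t)$. So $U$ is regular there, and the $g_n$ are analytic on $(0,p_V]$.

Both $\phi$ and $R$ have simple poles at $2K$, so $g_0>0$ on all of $(0,p_V)$. At $p_V$ we have $g_0=0$ and $g_0'=R$. Integrating
\begin{equation}\label{sturm}
(g_n'g_0-g_ng_0')'=\mu_ng_ng_0
\end{equation}
over $(0,p_V)$, we get
$$J_n(p_V)=-\mu_nI_n,\qquad I_n=\int_0^{p_V}g_ng_0 .$$

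We claim that $I_n\ne0$. If $\mu_n\ge0$, then by \eqref{sturm} the ratio $g_n/g_0$, which starts at 1, is nondecreasing as long as it is positive. So $g_n\ge g_0$ and $I_n\ge\int g_0^2>0$. If $\mu_n\notin\R$, then
$$\im(\bar g_ng_n')(p_V)=\im\mu_n\int_0^{p_V}|g_n|^2\ne0 ,$$
so $g_n(p_V)\ne0$ and again $I_n\ne0$.

On the surface we have $\phi=0$ and $J_1J_2=AI_1I_2$. For $A>0$, formula \eqref{three} thus gives
$$d\phi\wedge dR\wedge dB=-I_1I_2\;dp\wedge dE\wedge dA\ne0 .$$
The left side is continuous at $A=0$, and the bound $I_n\ge\int g_0^2$ keeps $I_1I_2$ away from zero as $A\to0$ with $E>0$ fixed. So the left side is nonzero at $A=0$ too.
\end{proof}

\section*{APPENDIX C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{l:ell}]
On the surface $\{p=p_z\}$ we have $B=\rho^2$, so $\ell=\pm3\alpha\phi B^{-3/2}$. By Lemma~\ref{l:jac} this function has nonzero differential. It is invariant under dilations, so $d\ell/dk\ne0$. It remains to find its limits from \eqref{W}.

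As $k\to0$, $p_z$ tends to the root of $\tan p=p$ in $(\pi,3\pi/2)$. In the limit $\rho=p$ and $\rho'=1+p^2$, so $\ell\to1$.

As $k\to k_0\mp0$, we have $p_z\to2K$, $\rho\to\pm0$ and $\rho'\to1$. So $\ell\to\mp\infty$.

As $k\to1$, we have $K<p_z<2K$, so $0<\mathsf E(p_z)<\pi$. The equation $h=0$ gives $\rho=2\mathsf E(p_z)-p_z\to-\infty$ and $p_z\sim|\rho|$. Since $\rho'\sim\rho^2$ by \eqref{rho}, we get $\ell\to1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:b}]
By Lemma~\ref{l:jac}, the dilation invariant function
\begin{equation}\label{b}
b=-\frac B{2R}=\rho'-\frac{\rho^2+Ah^2}{2R}
\end{equation}
has nonzero differential on $\{p=p_V<p_z\}$. The pairs $(\alpha,k)$ on $C_1$ and $(\mu_1,\kappa^2=\mu_2/\mu_1)$ on $C_{26}$ are analytic coordinates in the plane $(E,A)$, also at $A=0$. So $b_1$ and $b_2$ have nonvanishing derivatives, and only their end values remain to be found.

As $k\to k_1+0$, we have $p_V\to p_z(k_1)$, $R\to-0$ and $B\to\rho^2>0$. So $b_1\to+\infty$.

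As $k\to k_0-0$, the inequalities $2K<p_V<p_z$ give $p_V\to2K$. Then $\rho,h\to0$, $\rho'\to1$ and $j\to-2K/3$. The equation $\phi=0$ gives $hR\to2K/3$, so $R\to-\infty$. By \eqref{b}, $b_1\to1$.

For $\kappa=0$ we have
$$2h=p-\sin p\cos p,\qquad B=1-p\cot p,\qquad 8\phi=2p^2\cot p-p-\sin p\cos p .$$
At $p_V\in(\pi,2\pi)$ this gives $B=h/p$. Hence $b_0=b_2(0)=|\sin p_V|/(2p_V)\in(0,\frac1{2\pi})$.

Finally let $\kappa\to1$. Then $h>\int_0^{2K}\sn^2\to\infty$, and $R\le-h\to-\infty$. Since $|\rho|\le1$ and $0<j<h$, the equation $\phi=0$ gives
$$Ah^2=3R\rho'+O(1).$$
Dividing by $h$, we get $\rho'/\rho\to+\infty$. As $\rho<0$ and $|\rho'|\le1$, it follows from \eqref{rho} that $\rho\to0$ and $\rho'\to-1$. Now \eqref{b} gives $b_2=-\frac12\rho'+o(1)\to\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:flat}]
Let $p=p_z$ and $k\to1$. We saw above that $\rho\to-\infty$. Since $\dn^2p=k'^2+k^2\cn^2p$,
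\begin{equation}\label{Theta}
\sin\frac\Theta2=\frac{k\,|\cn p|}{\dn p}=\frac{k\sn p}{|\rho|}\to0 .
\end{equation}
Hence $|\cn p|=(k'/k)\tan(\Theta/2)=O(k')$, and the amplitude of $p$ is $\pi/2+O(k')$. So $\sn p=1+O(k')$ and $\mathsf E(p)=1+O(k')$. The equation $h=0$ now gives $p=|\rho|+2+O(k')$. By \eqref{rho}, $\rho'^2=(\rho^2-1)^2+4k'^2\rho^2$, so $\rho'=\rho^2-1+O(k')$. Therefore
$$\ell=\frac{|\rho|\rho'+p}{|\rho|^3}=1+\frac2{|\rho|^3}+O(k'),\qquad \sin\frac\Theta2=\frac1{|\rho|}+O(k').$$
Since $|\rho|<2K=O(\log(1/k'))$, we have $k'=o(|\rho|^{-n})$ for every $n$. The lemma follows.
\end{proof}

\end{document}
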